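\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{void}[thm]{}
\newtheorem{proviso}[thm]{Proviso}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MM}{\mathfrak{M}}
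\newcommand{\NN}{\mathfrak{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of O-minimality and Quantifier Elimination\\ for Generalised Quasianalytic Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rolin and Servi proved that the expansion of the real field by a family of generalised quasianalytic algebras is model-complete, o-minimal and polynomially bounded, and that it eliminates quantifiers once the reciprocal and the roots are added to the language. We obtain both theorems, in full generality, from a single statement about the sign changes of a term in its last variable. The proof of this statement consists of a monomial change of variables, an induction on an order of vanishing, and an integration.
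\end{abstract}

\section{Introduction}

In \cite{RS}, Rolin and Servi establish two theorems about the real field expanded by generalised quasianalytic algebras: an o-minimality theorem (Theorem A below) and an analogue of the quantifier elimination of Denef and van den Dries \cite{DD} (Theorem B). The purpose of this paper is to give one short proof of both.

\medskip

Let us recall the vocabulary. Given a family of real functions, the \emph{definable} sets are generated from their graphs and the semi-algebraic sets by boolean operations, products and projections. A \emph{term} is a composition of the ring operations and the given functions. The resulting structure
\begin{enumerate}
\item is \emph{o-minimal} if each definable subset of $\R$ is a finite union of points and intervals (by cell decomposition \cite[Chapter 3]{D}, each definable set then has finitely many connected components);
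\item is \emph{polynomially bounded} if each definable function of one variable is bounded near $+\infty$ by a power of the variable;
\item \emph{admits quantifier elimination} if each formula is equivalent to a boolean combination of sign conditions on terms, and is \emph{model-complete} if each formula is equivalent to an existential one.
\end{enumerate}
The functions considered in \cite{RS} are determined near the origin by a formal expansion, possibly divergent, with nonnegative real exponents. This covers convergent generalised power series \cite{DS1}, multisummable series \cite{DS2}, quasianalytic Denjoy-Carleman classes \cite{RSW}, certain solutions of singular differential equations \cite{RSS} and certain Dulac transition maps \cite{KRS}. Weierstrass preparation, on which \cite{DD} is based, cannot be assumed at this level of generality.

\medskip

The proof in \cite{RS} has two halves. In the first, a monomialisation algorithm, a parametrisation theorem, fibre cutting and Gabrielov's theorem of the complement lead to Theorem A. In the second, Theorem A gives access to the o-minimal preparation theorem of \cite{DS3}. This is combined with a substitute for Noetherianity, proved by formal Weierstrass division, in a second, ``vertical'', monomialisation algorithm, which yields Theorem B. Gu\'enet \cite{G} follows the same scheme under weaker hypotheses.

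For algebras of smooth germs there are other approaches. Rambaud \cite{Ra} obtains o-minimality and quantifier elimination by model theory. Nowak \cite{N1,N2} eliminates quantifiers by studying infinitesimals, starting from transformation to normal crossings and a decomposition into special cubes. Belotto da Silva and Bierstone \cite{BB} monomialise quasianalytic morphisms. For real exponents, Servi \cite{S} solves one equation $f(x,y)=0$ by terms without using o-minimality, when $f$ belongs to the class and the class is also closed under truncation.

\medskip

We prove directly that an arbitrary term $\tau(x,y)$, as a function of the single variable $y$, can change sign only at finitely many points, given by terms in $x$ (Theorem \ref{thm:signs}). Theorems A and B follow in a few lines. By compactness, it is enough to study $\tau$ along a filter which prescribes an ultrafilter for $x$ and the position of $y$ among the terms in $x$. We show that along such a filter every term is zero or a monomial times a unit. The argument uses none of the tools of \cite{RS} listed above, and no resolution theorem.

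Two points account for its brevity. First, we carry along free variables $w$, and factor out a monomial from all the Taylor coefficients in $w$ at once. This stronger assertion costs nothing in the usual induction on the order, and it makes a function regular in the next variable to be treated. It thus replaces Noetherianity. Secondly, the valuation-theoretic information needed for elimination is obtained by differentiating in $y$ and integrating back.

\medskip

Several ideas are borrowed. Eliminating quantifiers by examining simple extensions of valued fields is the method of \cite{DMM}. The architecture of Section \ref{sec:signs} is closest to Nowak's \cite{N1,N2}. Our two cases correspond to his non-active and active infinitesimals, and we list a basis of the value group first, as in his regular sequences. Lemma \ref{lem:integration} is the counterpart of his theorem on an active infinitesimal, itself a form of the valuation property of \cite{DS2}. We put it to a similar use, but prove it by asymptotic integration, a familiar device in Hardy fields \cite{Ro}. Monomialising along one valuation at a time, and the substitutions of Lemma \ref{lem:cone}, go back to Zariski \cite{Z}. The Tschirnhausen translation is used as in \cite{BM,RS}. Definition \ref{def:normalising} is akin to the existence of Gauss norms in fields with analytic structure \cite{CL}.

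\medskip

Section \ref{sec:setting} contains the hypotheses and the statements. In Section \ref{sec:monomialisation} we monomialise along an arbitrary filter, and in Section \ref{sec:signs} we prove Theorem \ref{thm:signs} and deduce Theorems A and B. The rectilinearisation theorem, which \cite{RS} also derives from the vertical algorithm, is neither used nor reproved here.

\section{Setting and main results}\label{sec:setting}

\subsection{Generalised power series}

\begin{defn}\label{def:good}
A subset of $[0,\infty)^m$ is \emph{good} if it lies in a product of $m$ well ordered sets. For $X=(X_1,\ldots,X_m)$ and $Y=(Y_1,\ldots,Y_n)$, the algebra $\R\llbracket X^*,Y\rrbracket$ consists of the formal sums $\sum_\alpha S_\alpha(Y)X^\alpha$, with $S_\alpha\in\R\llbracket Y\rrbracket$, for which $\{\alpha:S_\alpha\neq0\}$ is good.
\end{defn}

Exponents are compared componentwise. Every sequence in a good set has a nondecreasing subsequence. Hence a good set has finitely many minimal elements, and each of its elements lies above one of them (see \cite[Lemma 4.2]{DS1}).

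\subsection{Quasianalytic algebras}

The hypotheses below are those of \cite{RS}, with a few unused conditions left out.

\begin{notation}
For $r\in(0,\infty)^{m+n}$, put
\[
I_{m,n,r}=\prod_{i\le m}(0,r_i)\times\prod_{i>m}(-r_i,r_i),\qquad
\hat I_{m,n,r}=\prod_{i\le m}[0,r_i)\times\prod_{i>m}(-r_i,r_i).
\]
The first $m$ coordinates $x=(x_1,\ldots,x_m)$ are called \emph{generalised} and the last $n$ coordinates $y=(y_1,\ldots,y_n)$ \emph{standard}.
\end{notation}

\begin{void}\label{ax:functions}
For all $m,n,r$ we are given an algebra $\A_{m,n,r}$ of continuous functions on $\hat I_{m,n,r}$, of class $\mathcal C^1$ on $I_{m,n,r}$, which contains the constants and the coordinates. Their germs at $0$, as $r$ varies, form the algebra $\A_{m,n}$. We assume the following.
\begin{itemize}
\item[(F1)] The family is stable under restricting to a smaller box, rescaling the box to the unit box, adding a dummy generalised variable, permuting the generalised variables, and setting one of them to zero.
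\item[(F2)] Each $f\in\A_{m,n,r}$ extends to an element of some $\A_{m,n,r'}$ with $r_i'>r_i$ for all $i$.
\item[(F3)] (\emph{$\A$-analyticity}) If $f\in\A_{m,n,r}$ and $c\in\hat I_{m,n,r}$, then the germ at $0$ of $f(c+\cdot)$ is in $\A_{m',m+n-m'}$, its generalised variables being the $m'$ variables $x_i$ for which $c_i=0$.
\end{itemize}
\end{void}

\begin{void}\label{ax:qa}
(\emph{Quasianalyticity}) We are also given injective $\R$-algebra morphisms $\T:\A_{m,n}\to\R\llbracket X^*,Y\rrbracket$, which send the coordinates to the corresponding indeterminates and are compatible with adding variables. Let $\mathbb A$ be the semi-ring, and $\K$ the subfield of $\R$, generated by the exponents which occur in the series $\T(f)$. We put $\E=\N$ if $\mathbb A=\N$, and $\E=\K^{\ge0}$ otherwise.
\end{void}

\begin{void}\label{ax:germs}
Finally, the algebras of germs are closed under the following operations on $f\in\A_{m,n}$, and $\T$ commutes with them.
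\begin{itemize}
\item[(G1)] \emph{Ramification.} If $\mathbb A\ne\N$, the substitution $x_1\mapsto x_1^\alpha$, for $\alpha\in\K^{>0}$.
\item[(G2)] \emph{Monomial division.} Division by $x_1^\alpha$ ($\alpha\in\E$) if $X_1^\alpha$ divides $\T(f)$, and by $y_1$ if $Y_1$ divides $\T(f)$.
\item[(G3)] Permuting the generalised variables, and setting one of them to zero.
\item[(G4)] \emph{Composition.} Forming $f(x,g_1,\ldots,g_n)\in\A_{m+m',n'}$, for $g_j\in\A_{m',n'}$ with $g_j(0)=0$.
\item[(G5)] \emph{Implicit functions.} If $f(0)=0\ne\frac{\partial f}{\partial y_n}(0)$, solving $f=0$ by $y_n=g$, with $g\in\A_{m,n-1}$ and $g(0)=0$.
\item[(G6)] \emph{Blow-ups.} For $i\ne j$, the substitutions $x_i\mapsto x_jx_i$ and $x_i\mapsto x_j(\lambda+v)$, where $\lambda>0$ and $v$ is a new standard variable.
\end{itemize}
\end{void}

\begin{lem}\label{lem:basic}
Let $f\in\A_{m,n}$.
\begin{enumerate}
\item We have $f-f|_{y_j=0}\in y_j\A_{m,n}$ and $\partial f/\partial y_j\in\A_{m,n}$. If $m=0$, then $\T(f)$ is the Taylor series of $f$.
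\item If $\lambda_1,\ldots,\lambda_m>0$, then $f(x_1(\lambda_1+v_1),\ldots,x_m(\lambda_m+v_m),y)\in\A_{m,m+n}$. Moreover, $x_i\,\partial f/\partial x_i$ extends to an element of $\A_{m,n}$.
\item If $\xi=(\xi_1,\ldots,\xi_l)$ and $\beta_1,\ldots,\beta_m\in\E^l\setminus\{0\}$, then $f(\xi^{\beta_1},\ldots,\xi^{\beta_m},y)\in\A_{l,n}$, and $\T$ commutes with this substitution.
\item For $\alpha\in\K$, we have $(1+v)^\alpha\in\A_{0,1}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By (G4) we may permute the standard variables and set them to zero, so the first assertion follows from (G2). Use it to write
\[
f(x,y_1,\ldots,y_j+v,\ldots,y_n)-f(x,y)=v\,g(x,y,v).
\]
As $g$ is continuous, $\partial f/\partial y_j=g(x,y,0)$. Applying $\T$ to the identity gives $\T(\partial f/\partial y_j)=\partial\T(f)/\partial Y_j$. Setting all variables to zero shows that $f(0)$ is the constant term of $\T(f)$, whence the last assertion.

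2. For each $i$, add a dummy variable $x_0$, substitute $x_0(\lambda_i+v_i)$ for $x_i$, and rename $x_0$ as $x_i$. For the second assertion, take all $\lambda_i=1$ and differentiate in $v_i$ at $v=0$.

3. The first substitution in (G6) lets us replace each $x_i$ by a product of new variables. If $\mathbb A\ne\N$, these can be raised to positive powers by (G1). The second substitution in (G6), with $\lambda=1$ and followed by $v=0$, identifies two variables. Every substitution in the statement is composed of these operations, permutations and additions of dummy variables.

4. By (G5), the germs $(1+v)^{-1}$ and $(1+v)^{1/k}$ are in $\A_{0,1}$. By (G4), it remains to treat $\alpha>0$ when $\mathbb A\ne\N$. Apply (F3) to a representative of $x_1^\alpha$ at a point $c>0$ close to $0$, and replace $v$ by $cv$ in $(c+v)^\alpha$.
\end{proof}

\subsection{The theorems}

\begin{proviso}
From now on, $\A$ is a fixed family satisfying \ref{ax:functions}, \ref{ax:qa} and \ref{ax:germs}.
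\end{proviso}

\begin{defn}
For $f\in\A_{m,n,1}$, let $\tilde f:\R^{m+n}\to\R$ be equal to $f$ on $I_{m,n,1}$ and to $0$ elsewhere. Let $\R_\A$ be the ordered field of reals expanded by all the $\tilde f$, and let $\mathcal L_\A$ be its language. The language $\mathcal L$ has in addition symbols for $x\mapsto x^{-1}$, with $0^{-1}=0$, and for the functions $\sqrt[k]{x}$ ($k\ge1$), taken to be $0$ outside $[0,1]$.
\end{defn}

\begin{thmA}[Rolin and Servi]
$\R_\A$ is o-minimal, model-complete and polynomially bounded, and the function $x\mapsto x^\alpha$ on $(0,\infty)$ is definable exactly when $\alpha\in\K$.
\end{thmA}

\begin{thmB}[Rolin and Servi]
In the language $\mathcal L$, the structure $\R_\A$ admits quantifier elimination.
\end{thmB}

In what follows, \emph{term} means an $\mathcal L$-term or the function it defines.

\begin{lem}\label{lem:terms}
Real constants and characteristic functions of quantifier-free $\mathcal L$-definable sets are terms, so terms may be defined by quantifier-free cases. Each $f\in\A_{m,n,r}$ agrees with a term on $\hat I_{m,n,r}$. For $\alpha\in\K$, the function $x^\alpha$ agrees with a term on $(0,\infty)$.
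\end{lem}

\begin{proof}
A constant $c$ equals $\tilde c(0)$, where $c$ is viewed in $\A_{0,1,1}$. If $\sigma=\sqrt{x(1+x^2)^{-1}}$, then $\sigma\sigma^{-1}$ is the characteristic function of $\{x>0\}$, and boolean combinations are obtained by ring operations. By (F1), $f$ agrees with a term on $I_{m,n,r}$ and on each of the faces where a prescribed set of the $x_i$ vanish. For $\alpha>0$, the function $x^\alpha$ agrees with a term on some $(0,\varepsilon)$: use roots if $\mathbb A=\N$, and (G1) otherwise. A homothety extends this to $(0,1]$, and reciprocals take care of $x>1$ and of $\alpha<0$.
\end{proof}

\section{Monomialisation along a filter}\label{sec:monomialisation}

In this section we construct fields of germs along a filter which are closed under all terms, and in which each nonzero element is a monomial times a unit. We begin with the field generated by the monomials (Proposition \ref{prop:start}), and then adjoin elements which create no new monomials (Proposition \ref{prop:step}).

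\subsection{Scales and normalising sets}

\begin{notation}
Fix a proper filter $\F$ on a set $\Omega$. A property holds \emph{eventually} if it holds on a member of $\F$. An \emph{$\F$-germ} is a real function on a member of $\F$, up to eventual equality. Limits, inequalities and the symbols $\sim$, $o$, $O$ refer to $\F$, and $a\asymp b$ means that $a=O(b)$ and $b=O(a)$. An $\F$-germ is \emph{small} if it tends to $0$. Terms act pointwise on $\F$-germs, and $\gen{S}$ denotes the set of their values at tuples from $S$.
\end{notation}

\begin{defn}
A \emph{scale} is a multiplicative group $\MM$ of positive $\F$-germs, stable under powers with exponents in $\K$, in which every element other than $1$ tends to $0$ or to $+\infty$. Its elements are called \emph{monomials}. An $\F$-germ $a$ has \emph{leading monomial} $\mm\in\MM$ if $a\sim\lambda\mm$ for some real $\lambda\ne0$.
\end{defn}

A scale is a $\K$-vector space written multiplicatively, and the words \emph{independent} and \emph{dimension} refer to this structure. It is totally ordered, and $\mm<\nn$ means that $\mm=o(\nn)$. We fix a scale $\MM$ for the rest of the section.

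\begin{defn}
Let $Z$ be a set of small $\F$-germs and let $w=(w_1,\ldots,w_n)$ be real variables. We denote by $R_n(Z)$ the set of all
\[
F(w)=f(\mm_1,\ldots,\mm_k,z_1,\ldots,z_l,w),
\]
where $k,l\in\N$, $f\in\A_{k,l+n}$, the $\mm_i$ are small monomials and the $z_i$ are in $Z$ (repetitions are allowed). Two such functions are identified if they agree on the product of a member of $\F$ and a neighbourhood of $0\in\R^n$. The \emph{reduction} of $F$ is
\[
\bar F(w)=\lim_\F F(w)=f(0,0,w)\in\A_{0,n}.
\]
\end{defn}

\begin{rems}\label{rems:rules}
Finitely many elements can always be written with the same lists of monomials and elements of $Z$. Hence (G4), (G5) and Lemma \ref{lem:basic}(1) give the following rules.
\begin{enumerate}
\item $R_n(Z)$ is an $\R$-algebra which contains $Z$, the $w_j$ and the monomials $\le1$, and which is stable under $\partial/\partial w_j$. If $F\in R_k(Z)$ and $F_1,\ldots,F_k\in R_n(Z)$ satisfy $\bar F_i(0)=0$, then $F(F_1,\ldots,F_k)\in R_n(Z)$. Reduction commutes with these operations.
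\item For $F\in R_{1+n}(Z)$ and $d\in\N$, we can write $F(v,w)=\sum_{i<d}C_i(w)v^i+C_d(v,w)v^d$, with $C_i\in R_n(Z)$ for $i<d$ and $C_d\in R_{1+n}(Z)$.
\item If $H\in R_1(Z)$ and $\bar H(0)=0\ne\bar H'(0)$, then $H(b)=0$ for some small $b\in R_0(Z)$.
\end{enumerate}
\end{rems}

\begin{defn}\label{def:normalising}
The set $Z$ is \emph{normalising} (for $\MM$) if, for every $n$, each nonzero $F\in R_n(Z)$ can be written $F=\mm G$, with $\mm\in\MM$, $G\in R_n(Z)$ and $\bar G\ne0$.
\end{defn}

Here $\bar G\neq 0$ means that the germ $\bar G$ is not identically zero. It may vanish at $w=0$.

\begin{lem}\label{lem:field}
If $Z$ is normalising, then $\gen{\MM,Z}=\{\mm G:\mm\in\MM,\ G\in R_0(Z)\}$. Each nonzero element of this set has a leading monomial, and each bounded element lies in $R_0(Z)$.
\end{lem}

\begin{proof}
Call the right-hand side $E$. It contains $\MM\cup Z$, and it is contained in $\gen{\MM,Z}$ by Lemma \ref{lem:terms}. It is a ring, since the larger monomial can be factored out of a sum. By Definition \ref{def:normalising} with $n=0$, each nonzero $a\in E$ has the form
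\[
a=\mm(\lambda+\varepsilon),\qquad \mm\in\MM,\quad\lambda\in\R\setminus\{0\},\quad\varepsilon\in R_0(Z)\text{ small}.
\]
So $a$ has a leading monomial, an eventually constant sign and a limit in $[-\infty,+\infty]$. If $a$ is bounded, then $\mm\le1$ and $a\in R_0(Z)$. By Lemma \ref{lem:basic}(4), $|a|^\alpha\in E$ for all $\alpha\in\K$. As the signs of $a$ and $a-1$ are eventually constant, $E$ is closed under $^{-1}$ and $\sqrt[k]{\ }$.

It remains to show that $\tilde f(e)\in E$ for $f\in\A_{m,n,1}$ and $e\in E^{m+n}$. Either $e$ is eventually outside $I_{m,n,1}$, and $\tilde f(e)=0$, or it is eventually inside, and tends to a point $c$ of the closure. In the latter case, (F2) and (F3) give $\tilde f(e)=g(a,b)$, where $g\in\A_{m',n'}$ and $(a,b)$ is a permutation of $e-c$. The $a_i$ are positive and small, so $a_i=\mm_i(\lambda_i+\varepsilon_i)$ with $\mm_i$ small and $\lambda_i>0$. The $b_j$ are small, so they lie in $R_0(Z)$. Thus $g(a,b)\in R_0(Z)$, by Lemma \ref{lem:basic}(2) and Remark \ref{rems:rules}(1).
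\end{proof}

\subsection{Functions of monomials}

\begin{lem}\label{lem:cone}
Given small monomials $\mm_1,\ldots,\mm_k$, there is a tuple $\nn=(\nn_1,\ldots,\nn_l)$ of independent small monomials such that each $\mm_i$ equals $\nn^{\beta_i}$ for some $\beta_i\in\E^l\setminus\{0\}$.
\end{lem}

\begin{proof}
It suffices to find exponents in $\K^{\ge0}$: if $\E=\N$, then $\K=\mathbb Q$, and we clear denominators by taking roots of the $\nn_j$.

Start with any basis $\nn$ of the span of the $\mm_i$ which consists of small monomials. Suppose that some $\nn_p$ has a negative exponent in $\mm_i$. As $\mm_i$ is small, some $\nn_q$ has a positive exponent. After replacing $\nn_p$ and $\nn_q$ by positive powers, these exponents are $-1$ and $1$. Now divide the smaller of $\nn_p,\nn_q$ by the larger. This gives a new basis of small monomials, in which $\mm_i$ has fewer nonzero exponents. Moreover, a monomial whose exponents were all nonnegative keeps this property. So we can treat $\mm_1,\ldots,\mm_k$ in turn.
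\end{proof}

\begin{prop}\label{prop:start}
The empty set is normalising.
\end{prop}

\begin{proof}
Let $F=f(\mm,w)\ne0$, where $\mm=(\mm_1,\ldots,\mm_k)$. By Lemmas \ref{lem:cone} and \ref{lem:basic}(3), we may assume that the $\mm_i$ are independent. By quasianalyticity, $\T(f)=\sum S_\alpha(W)X^\alpha$ is not zero. Let $\alpha_0,\ldots,\alpha_p$ be the minimal elements of $\{\alpha:S_\alpha\ne0\}$. The monomials $\mm^{\alpha_i}$ are distinct, and we let $\mm^{\alpha_0}$ be the largest.

Apply Lemma \ref{lem:cone} to $\mm_1,\ldots,\mm_k,\mm^{\alpha_1-\alpha_0},\ldots,\mm^{\alpha_p-\alpha_0}$, and define a linear map $L:\K^k\to\K^l$ by $\mm^\alpha=\nn^{L\alpha}$. It is injective, preserves the componentwise order, maps $\E^k$ into $\E^l$, and satisfies $L\alpha_i\ge L\alpha_0$. Hence $L\alpha\ge L\alpha_0$ whenever $S_\alpha\ne0$, with equality only for $\alpha=\alpha_0$. By Lemma \ref{lem:basic}(3) and monomial division,
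\[
F=\mm^{\alpha_0}g(\nn,w),\qquad\text{where } g\in\A_{l,n}\text{ and }\T(g)=\sum S_\alpha(W)X^{L\alpha-L\alpha_0}.
\]
The reduction $g(0,w)$ has expansion $S_{\alpha_0}\ne0$.
\end{proof}

\subsection{Immediate extensions}

\begin{defn}
Let $Z$ be normalising and $E=\gen{\MM,Z}$. An $\F$-germ $u$ is \emph{immediate} over $E$ if $u-h$ has a leading monomial for every $h\in E$. We then write
\[
u-h=\mm_h(\lambda_h+z_h),\qquad\mm_h\in\MM,\quad\lambda_h\in\R\setminus\{0\},\quad z_h\text{ small}.
\]
A set $\Theta\subseteq E$ \emph{approximates} $u$ if for every $h\in E$ there is $\theta\in\Theta$ with $\mm_\theta\le\mm_h$. For instance, $E$ approximates $u$.
\end{defn}

\begin{prop}\label{prop:step}
Let $Z$ be normalising, let $u$ be immediate over $E=\gen{\MM,Z}$, and let $\Theta$ approximate $u$. Then $Z'=Z\cup\{z_\theta:\theta\in\Theta\}$ is normalising, and $\gen{\MM,Z'}=\gen{E,u}$.
\end{prop}

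\begin{proof}
The last equality holds because $u$ and $z_\theta$ are affine functions of each other over $E$. If $h,\theta\in E$ and $\mm_\theta\le\mm_h$, then
\[
z_h-\frac{\mm_\theta}{\mm_h}z_\theta=\frac{\theta-h+\lambda_\theta\mm_\theta}{\mm_h}-\lambda_h
\]
is a small element of $E$, hence of $R_0(Z)$. So $z_h\in R_0(Z\cup\{z_\theta\})$. It follows that all the $z_h$ lie in $R_0(Z')$, and that finitely many of them can be expressed through a single one. Thus
\[
R_n(Z')=\{F(z_h,w):\ h\in E,\ F(v,w)\in R_{1+n}(Z)\}.
\]
We must factor each nonzero $F(z_h,w)$ as in Definition \ref{def:normalising}. Since $Z$ is normalising, we may assume that $\bar F\ne0$. By quasianalyticity, the Taylor series of $\bar F(v,w)$ then has a finite order $d$ in $v$. We argue by induction on $d$, for all $h$ at once. If $d=0$, the reduction $\bar F(0,w)$ of $F(z_h,w)$ is not zero, and there is nothing to do.

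Let $d>0$, and choose $\nu\in\N^n$ with $\partial_v^d\partial_w^\nu\bar F(0,0)\ne0$. By Remark \ref{rems:rules}(3), there is a small $b\in R_0(Z)$ with $\partial_v^{d-1}\partial_w^\nu F(b,0)=0$. Therefore
\[
F(b+v,w)=\sum_{i<d}C_i(w)v^i+C_d(v,w)v^d,
\]
where
\begin{equation}\label{eq:tschirn}
\partial_w^\nu C_{d-1}(0)=0\qquad\text{and}\qquad\partial_w^\nu\bar C_d(0,0)\ne0.
\end{equation}
Put $h'=h+\mm_h(\lambda_h+b)\in E$, $\lambda=\lambda_{h'}$ and $\fs=\mm_{h'}/\mm_h$. Then
\[
z_h-b=(u-h')/\mm_h=\fs(\lambda+z_{h'}).
\]
Since $z_h-b$ is small and $\lambda\ne0$, the monomial $\fs$ is small.

For each $i<d$ with $C_i\ne0$, write $C_i=\fc_iG_i$, with $\fc_i\in\MM$, $G_i\in R_n(Z)$ and $\bar G_i\ne0$. The indices with $C_i=0$ are omitted from now on. Put also $\fc_d=1$ and $G_d=C_d(\fs(\lambda+v),w)$, so that $\bar G_d=\bar C_d(0,w)\ne0$. Let $\mm$ be the largest of the monomials $\fc_i\fs^i$, and let $J$ be the set of indices at which it is attained. Then
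\[
F(z_h,w)=\mm\,G(z_{h'},w),\qquad\text{where}\quad G(v,w)=\sum_i\frac{\fc_i\fs^i}{\mm}\,G_i\cdot(\lambda+v)^i\in R_{1+n}(Z).
\]
The reduction
\[
\bar G=\sum_{i\in J}\bar G_i(w)(\lambda+v)^i
\]
is a nonzero polynomial in $v$ of degree at most $d$. We claim that its order in $v$ is less than $d$. Otherwise $d\in J$ and $\bar G=\bar G_d(w)v^d$. Expanding $v^d$ in powers of $\lambda+v$, we find that $d-1\in J$ and $\bar G_{d-1}=-d\lambda\bar G_d$. But \eqref{eq:tschirn} gives $\partial_w^\nu\bar G_{d-1}(0)=0\ne\partial_w^\nu\bar G_d(0)$, a contradiction. So the inductive hypothesis applies to $G(z_{h'},w)$.
\end{proof}

\section{A decomposition theorem}\label{sec:signs}

In this section $x=(x_1,\ldots,x_N)$ and $y$ denote the coordinates of $\R^N\times\R$. We prove the following statement.

\begin{thm}\label{thm:signs}
For every term $\tau(x,y)$ there are terms $\theta_1(x),\ldots,\theta_k(x)$ such that, for all $x\in\R^N$, the sign of $\tau(x,\cdot)$ (positive, negative or zero) is constant on each connected component of $\R\setminus\{\theta_1(x),\ldots,\theta_k(x)\}$.
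\end{thm}

We first derive the main theorems from it.

\subsection{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem B]
Let $\varphi(x,y)$ be a quantifier-free $\mathcal L$-formula. Its characteristic function is a term, to which we apply Theorem \ref{thm:signs}; we may assume that $k\ge1$. Then $\exists y\,\varphi(x,y)$ is equivalent to the disjunction of the formulas $\varphi(x,\eta(x))$, where $\eta$ ranges over the terms $\theta_i\pm1$ and $(\theta_i+\theta_j)/2$, for $1\le i,j\le k$. So quantifiers can be removed one at a time.
\end{proof}

\begin{cor}\label{cor:terms}
Every definable function $\eta:D\to\R$, with $D\subseteq\R^N$, is the restriction of a term.
\end{cor}

\begin{proof}
By Theorem B, the characteristic function of the graph of $\eta$ is a term. By Theorem \ref{thm:signs}, $\eta(x)\in\{\theta_1(x),\ldots,\theta_k(x)\}$ for all $x\in D$. The sets $\{\eta=\theta_i\}$ are quantifier-free definable, so Lemma \ref{lem:terms} applies.
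\end{proof}

\begin{proof}[Proof of Theorem A]
O-minimality follows from Theorem B and the case $N=0$ of Theorem \ref{thm:signs}. The graphs of $^{-1}$ and $\sqrt[k]{\ }$ are quantifier-free definable in the language of ordered rings. Naming subterms by new variables therefore turns a quantifier-free $\mathcal L$-formula into an existential $\mathcal L_\A$-formula, which gives model-completeness.

Finally, apply Proposition \ref{prop:start} and Lemma \ref{lem:field} to the filter of neighbourhoods of $+\infty$ in $\R$ and the scale $\{y^\alpha:\alpha\in\K\}$. By Corollary \ref{cor:terms}, a definable function of $y$ is eventually zero or equivalent to some $\lambda y^\alpha$, with $\lambda\ne0$ and $\alpha\in\K$. So $\R_\A$ is polynomially bounded and defines no power with exponent outside $\K$. The powers with exponent in $\K$ are definable by Lemma \ref{lem:terms}.
\end{proof}

\subsection{Reduction to a cut}

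\begin{defn}
A \emph{band} is a subset of $\R^{N+1}$ given by a condition $x\in A$, where $A\subseteq\R^N$ is arbitrary, and by finitely many conditions $y<\theta(x)$, $y=\theta(x)$ or $y>\theta(x)$, where the $\theta$ are terms. The \emph{cut} of an ultrafilter $\U$ on $\R^{N+1}$ is the filter generated by the bands which belong to $\U$.

A proper filter on a euclidean space is \emph{tame} if it has a finite-dimensional scale, consisting of germs of terms, in which every nonzero germ of a term has a leading monomial.
\end{defn}

\begin{prop}\label{prop:tame}
The cut of every ultrafilter on $\R^{N+1}$ is tame.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Bands are closed under finite intersections. So, by Proposition \ref{prop:tame}, every ultrafilter on $\R^{N+1}$ contains a band on which $\tau$ has constant sign. Finitely many such bands cover $\R^{N+1}$, since otherwise some ultrafilter would contain all their complements. Let $\theta_1,\ldots,\theta_k$ be the terms which occur in such a finite cover. If $y$ and $y'$ lie in the same component of $\R\setminus\{\theta_1(x),\ldots,\theta_k(x)\}$, then a band of the cover which contains $(x,y)$ also contains $(x,y')$.
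\end{proof}

We prove Proposition \ref{prop:tame} by induction on $N$. Let $\F$ be the cut of $\U$, and let $\V$ be the image of $\U$ on $\R^N$. The ultrafilter $\V$ is tame. This is trivial if $N=0$, and otherwise $\V$ refines its own cut, which is tame by induction. Since $A\times\R\in\F$ if and only if $A\in\V$, we may identify $\V$-germs with $\F$-germs of functions of $x$.

Hence $K=\gen{x_1,\ldots,x_N}$ contains a finite-dimensional scale $\MM$ in which each nonzero element of $K$ has a leading monomial. Put
\[
K_j=\gen{\MM,x_1,\ldots,x_j}\qquad(0\le j\le N),
\]
so that $K_N=K$. We distinguish two cases.

\subsection{First case: no new monomial}

Suppose that every nonzero $y-\theta$, with $\theta\in K$, has a leading monomial in $\MM$. In the chain
\[
\gen{\MM}=K_0\subseteq K_1\subseteq\ldots\subseteq K_N\subseteq\gen{K,y},
\]
each of the generators $x_1,\ldots,x_N,y$ either belongs to the preceding set or is immediate over it. By Proposition \ref{prop:start} and repeated use of Proposition \ref{prop:step}, $\gen{K,y}=\gen{\MM,Z}$ for some normalising $Z$. By Lemma \ref{lem:field}, $\F$ is tame.

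\subsection{Second case: a new monomial}

Suppose that $y-\theta_0\ne0$ has no leading monomial in $\MM$, for some $\theta_0\in K$. Put $t=\pm(y-\theta_0(x))$, with the sign for which $t>0$ eventually, and use $(x,t)$ as coordinates. For $\mm\in\MM$ and $\lambda\in\R$, the sign of $t-\lambda\mm$ is eventually constant, by the definition of $\F$. So $t/\mm$ has a limit, which must be $0$ or $+\infty$. Therefore
\[
\NN=\{\mm t^\gamma:\ \mm\in\MM,\ \gamma\in\K\}
\]
is a finite-dimensional scale of germs of terms, and $\mm t^\gamma\in\MM$ only if $\gamma=0$.

\begin{void}\label{void:basis}
The filter $\F$ has a basis of sets
\[
B=\{(x,t):\ x\in A,\ a(x)<t<b(x)\},
\]
where $A\in\V$, $a\in\R^{>0}\MM\cup\{0\}$, $b\in\R^{>0}\MM\cup\{+\infty\}$, $a<b$ on $A$, and $a/t$ and $t/b$ are small.

Indeed, a band in $\U$ is given by a condition $x\in A$ and by conditions $t>c$ or $t<c$ with $c\in K$, equality being excluded. A condition $t>c$ with $c\le0$ follows from $t>0$. If $c>0$, then $c\sim\lambda\mm$. Since $t/\mm$ tends to $0$ or $+\infty$, we may shrink $A$ and strengthen $t>c$ to $t>2\lambda\mm$, and $t<c$ to $t<\lambda\mm/2$. We then keep the largest lower bound and the smallest upper bound.
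\end{void}

Proposition \ref{prop:step} cannot enlarge the scale. So we start again from $\NN$, and adjoin $x_1,\ldots,x_N$ afterwards. Put $E_j=\gen{\NN,x_1,\ldots,x_j}\supseteq K_j$. From now on, normalising sets, leading monomials and the algebras $R_n(Z)$ refer to $\NN$. The next lemma ensures that the generators remain immediate.

\begin{lem}\label{lem:integration}
Suppose that $E_j=\gen{\NN,Z}$, where $Z$ is normalising and $Z\subseteq K_j$. Then for every $h\in E_j$ there is $\theta\in K_j$ such that $h-\theta$ is zero or has its leading monomial in $\NN\setminus\MM$.
\end{lem}

\begin{proof}
We can take $\theta=0$ unless $h$ has a leading monomial in $\MM$. Dividing by this monomial, we may assume that $h\in R_0(Z)$, say
\[
h=f(\mm_1t^{\gamma_1},\ldots,\mm_kt^{\gamma_k},z),\qquad f\in\A_{k,l,r},\quad\mm_i\in\MM,\quad z\in Z^l,
\]
where all the arguments of $f$ are small. Represent the $\mm_i$ and $z$ by terms in $x$. The formula then defines a function $h(x,t)$ on a set $B$ as in \ref{void:basis}, chosen so that the argument of $f$ stays in $I_{k,l,r/2}$. By the chain rule and Lemma \ref{lem:basic}(2), the germ of $t\,\partial h/\partial t$ is in $R_0(Z)$, so it is zero or has a leading monomial. After shrinking $B$, either $\partial h/\partial t=0$ on $B$, or there are $\gamma\in\K$ and a nonzero real multiple $c$ of an element of $\MM$ such that
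\begin{equation}\label{eq:derivative}
\tfrac12\,t^{\gamma-1}\le\frac{1}{c(x)}\frac{\partial h}{\partial t}(x,t)\le2\,t^{\gamma-1}\qquad\text{on }B.
\end{equation}

For $x\in A$, the functions $t\mapsto\mm_i(x)t^{\gamma_i}$ are monotone and bounded by $r_i/2$ on $(a(x),b(x))$. Hence $h(x,\cdot)$ extends continuously, with finite values, to the closed interval $[a(x),b(x)]\subseteq[0,+\infty]$. Let $e$ be $a$, $b$ or an element of $K_j$ between them, and let $h[e]$ be the germ of $h(x,e(x))$. This is the value of $f$ at a tuple from $K_j$; when $e$ is $0$ or $+\infty$, the $i$-th argument is $\mm_i$ if $\gamma_i=0$, and $0$ otherwise. So $h[e]\in K_j$, by Lemma \ref{lem:terms}.

If $\partial h/\partial t=0$ on $B$, then $h=h[a]$, and we take $\theta=h[a]$. Otherwise we integrate \eqref{eq:derivative}. As $a/t$ and $t/b$ are small, we obtain
\[
h-h[a]\asymp ct^\gamma\quad\text{if }\gamma>0,\qquad\qquad h-h[b]\asymp ct^\gamma\quad\text{if }\gamma<0.
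\]
In both cases the left-hand side is a nonzero element of $E_j$ whose leading monomial is not in $\MM$, as required.

It remains to exclude $\gamma=0$. In that case, $a\ne0$ and $b\ne+\infty$, because $h(x,\cdot)$ is bounded. The element $s_0=b/a$ of $K_j$ tends to $+\infty$. Given $s_i\in K_j$ with $s_i\to+\infty$ and $s_i\le s_0$, put
\[
s_{i+1}=\frac{h[as_i]-h[a]}{c}\in K_j.
\]
By \eqref{eq:derivative}, $\frac12\log s_i\le s_{i+1}\le2\log s_i$. So the construction continues indefinitely, and $s_{i+1}=o(s_i^\varepsilon)$ for every $\varepsilon>0$. The leading monomials of $s_0,s_1,\ldots$ are therefore independent elements of $\MM$. This is impossible, since $\MM$ has finite dimension.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:tame}]
We show by induction on $j$ that $E_j=\gen{\NN,Z_j}$ for some normalising $Z_j\subseteq K_j$. By Proposition \ref{prop:start}, we can take $Z_0=\emptyset$. Let $j<N$ and $u=x_{j+1}$. If $u\in K_j$, take $Z_{j+1}=Z_j$.

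Otherwise, given $h\in E_j$, choose $\theta\in K_j$ as in Lemma \ref{lem:integration}, and write
\[
u-h=(u-\theta)-(h-\theta).
\]
The germ $u-\theta$ is a nonzero element of $K$, so it has a leading monomial in $\MM$. The germ $h-\theta$ is zero or has a leading monomial outside $\MM$. No cancellation is possible, so $u-h$ has a leading monomial, and this is at least as large as that of $u-\theta$. In other words, $u$ is immediate over $E_j$, and $K_j$ approximates $u$. Proposition \ref{prop:step} gives the normalising set
\[
Z_{j+1}=Z_j\cup\{z_\theta:\theta\in K_j\},
\]
with $\gen{\NN,Z_{j+1}}=E_{j+1}$. For $\theta\in K_j$ we have $\mm_\theta\in\MM$, so $z_\theta=(u-\theta)/\mm_\theta-\lambda_\theta\in K_{j+1}$. This completes the induction on $j$.

Finally, $E_N$ contains $x_1,\ldots,x_N$ and $y=\theta_0\pm t$, hence the germ of every term. By Lemma \ref{lem:field}, $\F$ is tame, with scale $\NN$.
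\end{proof}

\end{document}
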